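\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=2.5em}

\def\N{\mathbb N}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\g{\mathfrak g}
\def\J{\mathcal J}
\def\K{\mathcal K}
\def\A{\mathcal A}
\def\M{\mathcal M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title[The Racah algebra and the centralizers of $\mathfrak{sl}_2$]{The Racah algebra and the centralizers of $\mathfrak{sl}_2$\\ for arbitrary spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V_j$ be the irreducible $\mathfrak{sl}_2$-module of spin $j$ over an algebraically closed field of characteristic zero. The centralizer $Z_n$ of the diagonal copy of $\mathfrak{sl}_2$ in $U(\mathfrak{sl}_2)^{\otimes n}$ is the special Racah algebra of rank $n-2$. It maps onto $\End_{\mathfrak{sl}_2}(V_{j_1}\otimes\cdots\otimes V_{j_n})$. We give explicit generators for the kernel, and so obtain a presentation of this endomorphism algebra for every $n$ and all spins. More generally, we prove that replacing any one tensor factor $U(\mathfrak{sl}_2)$ by $\End(V_j)$ amounts to imposing $n+1$ explicit relations on $Z_n$. For $n=3$ a presentation was conjectured by Cramp\'e, Poulain d'Andecy and Vinet. We show that their conjecture fails for three equal spins $j$ whenever $j\in\{3,4,5\}$ or $j\geq 6$, and that it becomes true for all spins once the value of the Casimir element of the Racah algebra is prescribed.
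\end{abstract}

\maketitle

\section{Introduction}

The Racah algebra describes how the intermediate Casimir operators of three coupled angular momenta fail to commute \cite{LL,GZ}. Its analogue for $n$ angular momenta was introduced in \cite{DGVV}. These algebras are infinite-dimensional, whereas the operators commuting with $\mathfrak{sl}_2$ on a given tensor product form a finite-dimensional algebra. When all spins equal $\frac12$ the latter is the Temperley--Lieb algebra. The subject of this paper is the problem of finding generators and relations for it when the spins are arbitrary.

Throughout, $\F$ is an algebraically closed field of characteristic zero and $\N=\{0,1,2,\ldots\}$. Algebras are associative with $1$, ideals are two-sided, and $\otimes$ means $\otimes_\F$. We abbreviate $\g=\mathfrak{sl}_2(\F)$ and $U=U(\g)$. A \emph{spin} is an element of $\frac12\N$. For a spin $j$, let $V_j$ be the irreducible $\g$-module of dimension $2j+1$. Put $\theta_\lambda=\lambda(\lambda+1)$, and normalize the Casimir element $\Lambda\in U$ so that it acts on $V_j$ as $\theta_j$. Indices of sums and products increase in steps of $1$.

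The Racah algebra $\Re$ has generators $A,B,C,D$, subject to $[A,B]=[B,C]=[C,A]=2D$ and to the centrality of
\[
\alpha=[A,D]+AC-BA,\quad \beta=[B,D]+BA-CB,\quad \gamma=[C,D]+CB-AC .
\]
Bockting-Conrad and Huang \cite{BH} constructed an embedding $\natural:\Re\to\F[a,b,c]\otimes U$ and computed the images of the Casimir elements of $\Re$. Suppose that the factor $U$ acts on $V_j$. By \cite[Section 7]{BH} the image of $A$ becomes triangular, and it is a root of
\[
\chi_j(\theta_a,t)=\prod_{m=-j}^{j}(t-\theta_{a+m}).
\]
This formula defines a polynomial $\chi_j$ in two variables. We will see that, in every rank, identities of this kind account for the entire passage from $U$ to $\End(V_j)$.

To make this precise, fix $n\geq2$ and let $Z_n$ be the centralizer of the diagonal copy of $\g$ in $U^{\otimes n}$. For $S\subseteq[n]=\{1,\ldots,n\}$ let $\Lambda_S\in Z_n$ be the Casimir element of the copy of $\g$ that acts diagonally on the factors in $S$. Write $\hat\imath=[n]\setminus\{i\}$. For spins $j_1,\ldots,j_n$ there is a surjection
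\begin{equation}\label{eq:Phi}
\Phi:Z_n\longrightarrow \End_\g(V_{j_1}\otimes\cdots\otimes V_{j_n}).
\end{equation}

The closest earlier work is the following. Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet \cite{CGPV} presented $Z_n$ as a quotient of the higher rank Racah algebra, which they call the special Racah algebra. The remaining problem is thus to find the kernel of $\Phi$. For $n=3$, Cramp\'e, Poulain d'Andecy and Vinet \cite[Conjecture 2.1]{CPV} conjectured a presentation of the target of $\Phi$ by the Racah relations and certain minimal polynomials. They proved it when one spin is $\frac12$, and for the triples $(1,1,1)$ and $(\frac32,\frac32,\frac32)$. For general $n$, Lehrer and Zhang found generators when all spins are equal \cite{LZ1} and a presentation when all spins are $1$ \cite{LZ2}. Presentations are also known when all spins but one are $\frac12$ \cite{PZ}. For arbitrary spins the algebra has diagrammatic descriptions \cite{FP,CP}, but to our knowledge no presentation was known. A survey is given in \cite{PdA}.

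We prove three main results. The first, Theorem \ref{thm:site}, concerns a single tensor factor. If the $i$th factor of $U^{\otimes n}$ is mapped to $\End(V_j)$, then the kernel in $Z_n$ is generated by the $n+1$ elements
\[
\Lambda_i-\theta_j,\qquad \chi_j(\Lambda_a,\Lambda_{ia})\quad(a\neq i),\qquad \chi_j(\Lambda_{\hat\imath},\Lambda_{[n]}).
\]
These relations may be imposed at any set of factors, while the other factors remain equal to $U$.

The second, Theorem \ref{thm:minpoly}, says that the kernel of $\Phi$ is generated by the minimal polynomials, on the tensor product, of
\[
\Lambda_i,\qquad \Lambda_{ia},\qquad \Lambda_{[n]}-\Lambda_{\hat\imath}.
\]
Together with \cite{CGPV} this presents the target of $\Phi$ for every $n$ and all spins. Theorem \ref{thm:sharp} determines what is needed beyond the first two families. In particular, those two families suffice exactly when one spin is at least the sum of the others.

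The third, Theorem \ref{thm:CPV}, settles the conjecture of \cite{CPV}. It is false for $(j,j,j)$ whenever $j\in\{3,4,5\}$ or $j\geq6$. The reason is arithmetic: an integer can have several representations by the form $x^2+xy+y^2$. After one relation fixing the Casimir element is added, the conjecture holds for all spins.

Here is the plan. Sections \ref{s:U}--\ref{s:Z} collect facts about $U$, $\chi_j$ and $Z_n$. Section \ref{s:two} contains the key step, which describes an ideal in a product of two central quotients of $U$. Section \ref{s:E} treats the case in which only one factor is infinite-dimensional. The main results are proved in Sections \ref{s:site}, \ref{s:pres} and \ref{s:CPV}.

\section{The algebra $U(\mathfrak{sl}_2)$ and its central quotients}\label{s:U}

This section fixes notation and records some standard facts. The Lie algebra $\g$ has a basis $e,f,h$ with $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$, and
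\[
\Lambda=fe+\frac{h(h+2)}4 .
\]
Let $\Delta$ be the comultiplication of $U$. We have $\theta_\lambda-\theta_\mu=(\lambda-\mu)(\lambda+\mu+1)$, and so $\theta_\lambda=\theta_{-1-\lambda}$. The Clebsch--Gordan rule reads
\[
V_j\otimes V_k\cong\bigoplus_{\ell\in\J(j,k)}V_\ell,\qquad \J(j,k)=\{|j-k|,|j-k|+1,\ldots,j+k\}.
\]
For $\lambda\in\F$ let $M(\lambda)$ be the Verma module of highest weight $2\lambda$. The element $\Lambda$ acts on it as $\theta_\lambda$, and it is irreducible if $2\lambda\notin\N$. The module $V_j\otimes M(\lambda)$ has a filtration with factors $M(\lambda+m)$, $m=-j,\ldots,j$.

The algebras considered below are locally finite, hence semisimple, under the adjoint action of $\g$. On such modules, taking the invariants $X^\g$, or the highest weight vectors of a given weight, is an exact functor. We refer to this fact as \emph{exactness}.

For $c\in\F$ put $U_c=U/(\Lambda-c)$, with the filtration by degree. Identify $\g$ with its dual by the trace form, and let $\mathcal N\subset\g$ be the cone of nilpotent elements.

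\begin{lem}[\cite{K63}]\label{lem:harm}
The algebra $\gr U_c$ is the coordinate ring $\F[\mathcal N]$. It is a domain, and its component of degree $a$ is isomorphic to $V_a$ for each $a\in\N$.
\end{lem}

Thus $U_c=\bigoplus_{a\in\N}H_a$ with $H_a\cong V_a$, and $H_0+\cdots+H_a$ is the space of elements of degree at most $a$.

\begin{defn}
Put $V(c)=V_j$ if $c=\theta_j$ for a spin $j$, and $V(c)=0$ otherwise. Let $I_c$ be the kernel of the surjection $U_c\to\End V(c)$. In particular $I_c=U_c$ when $V(c)=0$.
\end{defn}

Since $\End(V_j)\cong V_0\oplus V_1\oplus\cdots\oplus V_{2j}$, we have
\begin{equation}\label{eq:I}
I_c=\bigoplus_{a\geq\dim V(c)}H_a .
\end{equation}

\section{The polynomials $\chi_j$}\label{s:chi}

We next discuss the polynomials that occur in our relations.

\begin{defn}
For a spin $j$, define $\chi_j\in\F[s,t]$ by
\[
\chi_j(\theta_x,t)=\prod_{m=-j}^{j}(t-\theta_{x+m}).
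\]
This makes sense because the right side is invariant under $x\mapsto-1-x$.
\end{defn}

Put $q_0=t-s$ and $q_m=(t-s-m^2)^2-m^2(4s+1)$ for $m>0$. Pairing the factors indexed by $m$ and $-m$ gives
\begin{equation}\label{eq:factor}
\chi_d=q_0q_1\cdots q_d\qquad(d\in\N).
\end{equation}

\begin{lem}\label{lem:parabola}
For $m>0$, the substitution $s\mapsto\theta_x$, $t\mapsto\theta_{x+m}$ gives an isomorphism $\F[s,t]/(q_m)\to\F[x]$.
\end{lem}
\begin{proof}
It kills $q_m$ and sends $t-s$ to $m(2x+m+1)$, so it is well defined and onto. Both sides are free of rank $2$ over $\F[s]$.
\end{proof}

For spins $j,k$ define
\[
g_{j,k}(t)=\prod_{\ell\in\J(j,k)}(t-\theta_\ell),\qquad
b_{j,k}(t)=\prod_{\ell=j-k}^{k-j-1}(t-\theta_\ell),
\]
where $b_{j,k}=1$ if $k\leq j$. Note that $g_{j,k}=g_{k,j}$.

\begin{lem}\label{lem:gb}
We have $\chi_k(\theta_j,t)=g_{j,k}(t)\,b_{j,k}(t)$. If $k>j$, then the roots of $b_{j,k}$ are rational numbers smaller than $\theta_{k-j}$. In particular $g_{j,k}$ and $b_{j,k}$ are coprime.
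\end{lem}
\begin{proof}
The left side is the product of $t-\theta_\ell$ over $\ell=j-k,\ldots,j+k$, which gives the factorization. For the second claim use $\theta_\ell=(\ell+\frac12)^2-\frac14$.
\end{proof}

The following identity is the rank one case of a theorem of Kostant \cite{K75}.

\begin{lem}\label{lem:CH}
The image of $\chi_j(1\otimes\Lambda,\Delta(\Lambda))$ in $\End(V_j)\otimes U$ is zero.
\end{lem}
\begin{proof}
This element kills $V_j\otimes M(\lambda)$ for every $\lambda$, because of the filtration recalled in Section \ref{s:U}. The algebra $U$ acts faithfully on $\bigoplus_\lambda M(\lambda)$.
\end{proof}

\section{The diagonal centralizer $Z_n$}\label{s:Z}

Recall that $Z_n=(U^{\otimes n})^\g$. In this section we state its presentation as a special Racah algebra. Our results on kernels do not use this presentation. It serves to convert them into generators and relations.

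\begin{thm}[\cite{CGPV}]\label{thm:CGPV}
Put $P_{ii}=2\Lambda_i$, $P_{ij}=\Lambda_{ij}-\Lambda_i-\Lambda_j$ and $F_{ijk}=\frac12[P_{ij},P_{jk}]$. Here and below, different letters stand for different elements of $[n]$. These elements generate $Z_n$. Defining relations are that $P$ is symmetric, $F$ is antisymmetric, each $P_{ii}$ is central, and
\begin{align*}
[P_{ij},P_{kl}]&=0,\qquad [P_{ij},P_{jk}]=2F_{ijk},\\
[P_{jk},F_{ijk}]&=P_{ik}(P_{jk}+P_{jj})-(P_{jk}+P_{kk})P_{ij},\\
[P_{kl},F_{ijk}]&=P_{ik}P_{jl}-P_{il}P_{jk},\\
[F_{ijk},F_{jkl}]&=F_{jkl}P_{ij}-F_{ijk}P_{jl}-F_{ikl}(P_{jk}+P_{jj}),\\
[F_{ijk},F_{klm}]&=F_{ilm}P_{jk}-F_{jlm}P_{ik},
\end{align*}
together with
\begin{align}
F_{ijk}^2+\tfrac12\det P_{ijk}^{ijk}
&=\tfrac13\bigl(\{P_{ij},P_{ik}\}+\{P_{ij},P_{jk}\}+\{P_{ik},P_{jk}\}\label{eq:w}\\
&\qquad\quad+P_{ij}P_{kk}+P_{ik}P_{jj}+P_{jk}P_{ii}\bigr),\notag\\
F_{ijk}F_{jkl}+\tfrac12\det P_{ijk}^{jkl}
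&=-\tfrac12(F_{ijl}+F_{ikl})P_{jk}+\tfrac13(P_{ij}P_{kl}+P_{ik}P_{jl}+P_{il}P_{jk}).\notag
\end{align}
\end{thm}

Here $\{\,,\,\}$ is the anticommutator, and $P_{ijk}^{abc}$ is the submatrix of $P$ with rows $i,j,k$ and columns $a,b,c$. In its determinant each product is averaged over the six orders of its factors. For $n=3$ the difference of the two sides of \eqref{eq:w} is the Casimir element of the Racah algebra, in the normalization of \cite{CGPV}. We call \eqref{eq:w} the \emph{Casimir relation}.

\begin{lem}\label{lem:Quillen}
The algebra $Z_n$ is left noetherian, and its central elements act as scalars on each irreducible $Z_n$-module.
\end{lem}
\begin{proof}
By exactness and Hilbert's finiteness theorem, $\gr Z_n=S(\g^{\oplus n})^\g$ is a finitely generated commutative algebra. This gives the first claim. By Quillen's lemma \cite{Q}, every endomorphism of an irreducible module over such a filtered algebra is algebraic over $\F$, and hence is a scalar.
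\end{proof}

\section{An ideal of $U_c\otimes U_{c'}$}\label{s:two}

Throughout this section $j$ is a spin, $c=\theta_j$, and $c'\in\F$ is arbitrary. Let $\mathcal B=U_c\otimes U_{c'}$, and let $T\in\mathcal B$ be the image of $\Delta(\Lambda)$. Our goal is the following theorem.

\begin{thm}\label{thm:two}
Let $r(t)=\chi_j(c',t)$. Then
\[
I_c\otimes I_{c'}\subseteq r(T)\mathcal B+\mathcal B\,r(T),
\]
with equality if $\dim V(c')\leq 2j+1$.
\end{thm}

It is essential that the right side involves only one-sided multiples of $r(T)$. Such an inclusion survives when we tensor with further factors and then take invariants.

For $d\in\N$ let $M_d$ be the space of highest weight vectors of weight $2d$ in $\mathcal B$, for the adjoint action of the diagonal $\g$. By the Clebsch--Gordan rule, $M_d$ is a direct sum of lines
\begin{equation}\label{eq:lines}
M_d\cap(H_a\otimes H_b),\qquad a,b\in\N,\quad |a-b|\leq d\leq a+b .
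\end{equation}
We make $M_d$ an $\F[s,t]$-module by $s\cdot u=uT$ and $t\cdot u=Tu$. Filter $\mathcal B$ by total degree. Then $\gr\mathcal B=\F[\mathcal N\times\mathcal N]$ is a domain, and so is $\mathcal B$.

\begin{lem}\label{lem:free}
The module $M_d$ is free of rank $2d+1$ over $\F[s]$, and it is killed by $\chi_d(s,t)$.
\end{lem}
\begin{proof}
The symbol $\tau$ of $T$ is nonzero of bidegree $(1,1)$. In the domain $\gr\mathcal B$, multiplication by $\tau$ maps the line \eqref{eq:lines} indexed by $(a,b)$ onto the one indexed by $(a+1,b+1)$. Hence $\gr M_d$ is free over $\F[\tau]$, with one generator for each value of $a-b$ in $\{-d,\ldots,d\}$. This proves the first claim.

A nonzero $u\in M_d$ generates an adjoint submodule $V\cong V_d$. Multiplication $V\otimes\mathcal B\to\mathcal B$ is a $\g$-module map when $\g$ acts on both copies of $\mathcal B$ by left multiplication. It sends $\Delta(\Lambda)^a(1\otimes\Lambda)^b(u\otimes1)$ to $T^auT^b$. Now apply Lemma \ref{lem:CH}.
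\end{proof}

Write $e_1=e\otimes1$ and $e_2=1\otimes e$. Then $e_1^m\in M_m$.

\begin{lem}\label{lem:nonzero}
For each integer $m\geq1$ we have $\chi_{m-1}(s,t)\cdot e_1^m\neq0$.
\end{lem}
\begin{proof}
Put $\lambda=-1-j$. The two solutions of $\theta_{\lambda'}=c'$ have sum $-1$, so we can choose one with $2\lambda'\notin\N$. Then $\kappa=\lambda+\lambda'$ satisfies $2\kappa\notin\N$. The algebra $\mathcal B$ acts on $M(\lambda)\otimes M(\lambda')$, and both factors are irreducible.

The weight spaces of weights $2(\kappa-m)$ and $2(\kappa-m+1)$ have dimensions $m+1$ and $m$. So the first contains a vector $v\neq0$ with $(e_1+e_2)v=0$. By irreducibility, $e_1^ae_2^bv\neq0$ for some $a+b=m$. This vector equals $\pm e_1^mv$. Hence $e_1^mv$ is a nonzero vector of the top weight $2\kappa$.

The element $T$ acts on $v$ as $\theta_{\kappa-m}$ and on $e_1^mv$ as $\theta_\kappa$. Therefore $\chi_{m-1}(s,t)\cdot e_1^m$ sends $v$ to $e_1^mv$ multiplied by
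\[
\chi_{m-1}(\theta_{\kappa-m},\theta_\kappa)=\prod_{p=1}^{2m-1}(\theta_\kappa-\theta_{\kappa-p})=\prod_{p=1}^{2m-1}p\,(2\kappa+1-p)\neq0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:filt}
The $\F[s,t]$-module $M_d$ has a filtration whose factors are $\F[s,t]/(q_m)$ for $m=0,1,\ldots,d$.
\end{lem}
\begin{proof}
Let $N_m$ be the kernel of $q_0\cdots q_m$ on $M_d$, and put $N_{-1}=0$. By \eqref{eq:factor} and Lemma \ref{lem:free}, $N_d=M_d$. The quotient $N_m/N_{m-1}$ is killed by $q_m$, and multiplication by $q_0\cdots q_{m-1}$ embeds it in $M_d$. So it is finitely generated and torsion-free over $\F[s]$. The ring $\F[s,t]/(q_m)$ is a principal ideal domain, finite over $\F[s]$, by Lemma \ref{lem:parabola}. Thus $N_m/N_{m-1}$ is free over this ring, say of rank $\rho_m$. Comparing ranks over $\F[s]$ gives
\[
\rho_0+2(\rho_1+\cdots+\rho_d)=2d+1 .
\]
Consider $u=(e_1+e_2)^{d-m}e_1^m\in M_d$. The element $e_1+e_2$ commutes with $T$ and is not a zero divisor. Hence $u\in N_m$ by Lemma \ref{lem:free}, and $u\notin N_{m-1}$ by Lemma \ref{lem:nonzero} (or, for $m=0$, because $u\neq0$). So every $\rho_m$ is at least $1$, and therefore equal to $1$.
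\end{proof}

Put $\nu=2j+1$ and $\nu'=\dim V(c')$. For an integer $x$ write $x_+=\max(x,0)$. Define
\[
\sigma_d=\nu+\sum_{m=1}^d\bigl((\nu+\nu'-m)_++(\nu-\nu'-m)_+\bigr).
\]

\begin{lem}\label{lem:upper}
If $\nu'\leq\nu$, then $r(T)M_d+M_d\,r(T)$ has codimension at most $\sigma_d$ in $M_d$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:filt} and right exactness of the tensor product, the codimension is at most
\[
\sum_{m=0}^d\dim\F[s,t]/(q_m,r(s),r(t)).
\]
The term $m=0$ is $\deg r=\nu$. By Lemma \ref{lem:parabola}, the term for $m\geq1$ is the degree of the greatest common divisor of $r(\theta_x)$ and $r(\theta_{x+m})$ in $\F[x]$. Writing $c'=\theta_\mu$, we have
\[
r(\theta_x)=\prod_{i=-j}^{j}(x-\mu-i)(x+1+\mu+i).
\]
Call $\{z+1,\ldots,z+p\}$ a string of length $p$. It meets its translate by $m$ in $(p-m)_+$ points. The roots of $r(\theta_x)$ form two strings of length $\nu$, which differ by a translation by $2\mu+1$.

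If $2\mu\notin\Z$, then $\nu'=0$ and the strings lie in different cosets of $\Z$. The degree in question is $2(\nu-m)_+$.

If $2\mu\in\Z$, we may take $\mu\geq-\frac12$, and then $\nu'=2\mu+1$. The distinct roots form a string of length $\nu+\nu'$, and the double roots form a string of length $\nu-\nu'$. The degree in question is $(\nu+\nu'-m)_++(\nu-\nu'-m)_+$.
\end{proof}

\begin{lem}\label{lem:lower}
If $\nu'\leq\nu$, then $M_d\cap(I_c\otimes I_{c'})$ has codimension $\sigma_d$ in $M_d$.
\end{lem}
\begin{proof}
Let $X$ be the set of $(a,b)\in\N^2$ with $a<\nu$ or $b<\nu'$. By \eqref{eq:I} and \eqref{eq:lines}, the codimension is the number of $(a,b)\in X$ with $|a-b|\leq d\leq a+b$. For $d=0$ this number is $\nu$.

On passing from $d-1$ to $d$ we gain the $\nu$ points of $X$ with $b=a+d$, and the $\max(\nu-d,\nu')$ points with $a=b+d$. We lose the $\min(d,\nu+\nu')$ points with $a+b=d-1$. The net change is
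\[
\nu+\nu'+(\nu-\nu'-d)_+-\min(d,\nu+\nu')=\sigma_d-\sigma_{d-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Suppose that $\nu'\leq\nu$. By Lemma \ref{lem:CH}, $r(T)\in I_c\otimes U_{c'}$. Since $r(T)$ is invariant, it lies in $\bigoplus_{a\geq\nu}H_a\otimes H_a\subseteq I_c\otimes I_{c'}$. Hence $r(T)\mathcal B+\mathcal B\,r(T)$ is a $\g$-submodule of $I_c\otimes I_{c'}$. By Lemmas \ref{lem:upper} and \ref{lem:lower}, it contains every highest weight vector of $I_c\otimes I_{c'}$. So the two are equal.

Suppose that $\nu'>\nu$. Then $c'=\theta_{j'}$ for a spin $j'>j$. Exchange the two factors and apply the case just proved to the polynomial $\chi_{j'}(c,t)$. By Lemma \ref{lem:gb}, this polynomial is divisible by $g_{j,j'}=r$.
\end{proof}

\section{The invariants of $U_c\otimes\End(W)$}\label{s:E}

We keep a spin $j$ and $c=\theta_j$. Let $W\neq0$ be a finite-dimensional $\g$-module whose irreducible summands have spins congruent modulo $\Z$. Let $K$ be the largest of these spins. In this section we find generators for the ideal
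\[
J=(I_c\otimes\End W)^\g\qquad\text{of}\qquad E=(U_c\otimes\End W)^\g .
\]
The structure of $E$ reflects the rank one case of the theory of projective functors \cite{BG}. We derive what we need directly, by evaluating at a nilpotent element as in \cite{K63}.

Let $T$ and $\Lambda_W$ be the images in $E$ of $\Delta(\Lambda)$ and $1\otimes\Lambda$. The element $T$ is central. Abbreviate $g_k=g_{j,k}$, $b_k=b_{j,k}$ and $p_k=g_kb_k=\chi_k(c,t)$. Fix a decomposition of $W$ into irreducible summands. It splits $E$ into blocks
\[
E(k,k')=(U_c\otimes\Hom(V_{k'},V_k))^\g,
\]
one for each ordered pair of summands. We regard them as $\F[t]$-modules, with $t$ acting as $T$.

\begin{lem}\label{lem:cyclic}
Let $k,k'$ be spins with $k-k'\in\Z$. Then $E(k,k')\cong\F[t]/(p_{\min(k,k')})$. Generators $\varphi_{kk'}$ can be chosen so that, for $k\leq k'$, the product $\varphi_{kk'}\varphi_{k'k}$ equals $(p_{k'}/p_k)(T)$ up to a nonzero scalar.
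\end{lem}
\begin{proof}
By Lemma \ref{lem:harm}, $\gr E(k,k')$ is the space of equivariant polynomial maps $\mathcal N\to\Hom(V_{k'},V_k)$. It has dimension $1$ in each degree $a\in\J(k,k')$ and is zero in the other degrees. The orbit of $e$ is dense in $\mathcal N$, so evaluation at $e$ embeds this space in $\Hom_{\F[e]}(V_{k'},V_k)$. Since $V_k\cong\F[e]/(e^{2k+1})$, the latter is a cyclic $\F[e]$-module of the same dimension $2\min(k,k')+1$. So evaluation is bijective. It respects composition, and it sends the symbol of $T$ in degree $1$ to $e$.

It follows that $E(k,k')$ is generated by an element $\varphi_{kk'}$ of degree $|k-k'|$. By Lemma \ref{lem:CH} it is killed by $p_k$ and by $p_{k'}$. Comparing dimensions gives the first claim.

Let $k\leq k'$. At $e$, the symbol of $\varphi_{kk'}$ is a surjection $V_{k'}\to V_k$, and that of $\varphi_{k'k}$ is an injection. Their composite on $V_{k'}$ is nonzero. Hence $\varphi_{k'k}\varphi_{kk'}=u(T)$ for a polynomial $u$ of degree $2(k'-k)$. This product is killed by $p_k$, so $p_{k'}$ divides $p_ku$. Thus $u$ is a nonzero scalar multiple of $p_{k'}/p_k$. Finally
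\[
\varphi_{k'k}\bigl(\varphi_{kk'}\varphi_{k'k}-u(T)\bigr)=0 .
\]
The second factor lies in $E(k,k)\cong\F[t]/(p_k)$, and the annihilator of $\varphi_{k'k}$ is $(p_k)$. So that factor is zero.
\end{proof}

For each summand $V_k$ of $W$, let $\varepsilon_k\in E(k,k)=\F[t]/(g_kb_k)$ be the idempotent that is $0$ modulo $g_k$ and $1$ modulo $b_k$. Fix one summand of spin $K$, and write $\varepsilon$ for its idempotent. We will use the following observation:
\begin{equation}\label{eq:coprime}
b_k\text{ divides }b_K,\qquad b_k\text{ is coprime to }p_K/p_k .
\end{equation}
The first part is clear. For the second we may assume $k>j$. The roots of $p_K/p_k$ are $\theta_{j+i}$ and $\theta_{i-j-1}$ for $i=k+1,\ldots,K$. They are at least $\theta_{k-j}$, so Lemma \ref{lem:gb} applies.

\begin{lem}\label{lem:idem}
We have $J=E\varepsilon E$. In particular $J^2=J$, and $J\neq0$ if and only if $K>j$.
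\end{lem}
\begin{proof}
By exactness, $E/J=\End_\g(V_j\otimes W)$. The polynomial $g_k(T)$ kills $V_j\otimes V_k$, so $\varepsilon_k\in J$. The quotient of $E(k,k')$ by $\varepsilon_kE(k,k')+E(k,k')\varepsilon_{k'}$ is cyclic and is killed by $g_k$ and $g_{k'}$. Its dimension is therefore at most $|\J(j,k)\cap\J(j,k')|$, which is the dimension of the corresponding block of $E/J$. Hence the idempotents $\varepsilon_k$ generate $J$.

By Lemma \ref{lem:cyclic} and \eqref{eq:coprime}, the element $\varphi_{kK}\,\varepsilon\,\varphi_{Kk}\,\varepsilon_k$ is a nonzero scalar multiple of $(p_K/p_k)(T)\varepsilon_k$, and it is invertible in $\varepsilon_kE(k,k)\cong\F[t]/(b_k)$. Thus $\varepsilon_k\in E\varepsilon E$. The last claim holds because $b_K\neq1$ exactly when $K>j$.
\end{proof}

\begin{lem}\label{lem:gens}
Let $\M$ be the set of numbers $\theta_\ell-\theta_k$, where $V_k$ occurs in $W$ and $\ell\in\J(j,k)$. Each of
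\[
\chi_j(\Lambda_W,T),\qquad \prod_{\mu\in\M}(T-\Lambda_W-\mu)
\]
generates an ideal of $E$ that contains $J$.
\end{lem}
\begin{proof}
We may assume $K>j$. Each element has the form $\psi(\Lambda_W,T)$, and its product with $\varepsilon$ is $\psi(\theta_K,T)\varepsilon$. By Lemma \ref{lem:idem} it is enough to show that $\psi(\theta_K,t)$ is coprime to $b_K$. For the first element, $\psi(\theta_K,t)=g_K$. For the second, each $\theta_\ell-\theta_k\in\M$ satisfies
\[
\theta_\ell-\theta_k\geq\theta_{k-j}-\theta_k=j(j-1-2k)\geq\theta_{K-j}-\theta_K .
\]
So the roots of $\psi(\theta_K,t)$ are at least $\theta_{K-j}$. In both cases Lemma \ref{lem:gb} applies.
\end{proof}

The next lemma is needed only for Theorem \ref{thm:sharp}.

\begin{lem}\label{lem:larger}
Suppose that $W=V_{j'}\otimes W'$ with $j'>j$. Let $T'\in E$ be the Casimir element of the first two factors of $U_c\otimes\End(V_{j'})\otimes\End(W')$. Then the ideal generated by $g_{j,j'}(T')$ contains $J$.
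\end{lem}
\begin{proof}
A nonzero idempotent of a finite-dimensional algebra acts nontrivially on some irreducible module. So by Lemma \ref{lem:idem} it suffices to show that $g_{j,j'}(T')$ is nonzero on every irreducible $E$-module not killed by $\varepsilon$. Since $\varepsilon E\varepsilon\cong\F[t]/(b_K)$, such a module is determined by the scalar by which $T$ acts. This scalar is $\theta_\ell$, where $-\frac12\leq\ell\leq K-j-1$ and $K-j-\ell\in\Z$. Put $\omega=\ell+j+1$, so that $j<\omega\leq K$.

We construct this module. Let $X=M(-1-j)\otimes W$, and let $Y$ be the subspace of weight $2\ell$ in $X/fX$. It is an $E$-module on which $T$ acts as $\theta_\ell$. The functor $X\mapsto X/fX$ is exact on modules filtered by Verma modules. Hence a summand $V_k$ of $W$ contributes a line to $Y$ if $k\geq\omega$, and nothing otherwise. For $k\geq\omega$ the scalar $\theta_\ell$ is a root of $b_k$. By Lemma \ref{lem:cyclic} and \eqref{eq:coprime}, the elements $\varphi_{Kk}$ and $\varphi_{kK}$ give isomorphisms between these lines. So $Y$ is irreducible and $\varepsilon Y\neq0$.

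The largest spin of $W'$ is $K'=K-j'$. Put $\mu=\min(j',\omega+K')$. Then $\mu>j$, the number $2\mu$ is a weight of $V_{j'}$, and $2(\omega-\mu)$ is a weight of $W'$. Therefore the subquotient $M(\mu-j-1)\otimes W'$ of $X$ contributes to $Y$, and $\theta_{\mu-j-1}$ is an eigenvalue of $T'$ on $Y$. It is not a root of $g_{j,j'}$, because $-\frac12\leq\mu-j-1<j'-j$.
\end{proof}

\section{The kernel attached to one tensor factor}\label{s:site}

We now combine Sections \ref{s:two} and \ref{s:E} to prove the first main result. Given $c_1,\ldots,c_n\in\F$, put
\[
\mathcal U=U_{c_1}\otimes\cdots\otimes U_{c_n},\qquad \A=\mathcal U^\g .
\]
By exactness, $\A$ is the quotient of $Z_n$ by the elements $\Lambda_a-c_a$. For $S\subseteq[n]$ consider the ideal of $\mathcal U$ obtained by replacing $U_{c_a}$ with $I_{c_a}$ for every $a\in S$. Its invariants form an ideal $J_S$ of $\A$. Put $W_i=\bigotimes_{a\neq i}V(c_a)$, and let
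\[
\pi_i:\A\longrightarrow(U_{c_i}\otimes\End W_i)^\g
\]
be the natural map. By exactness it is onto, and $\pi_i(J_i)=(I_{c_i}\otimes\End W_i)^\g$.

\begin{lem}\label{lem:crit}
Suppose that $c_i=\theta_j$ for a spin $j$.
\begin{enumerate}
\item For $a\neq i$, the ideal of $\A$ generated by $\chi_j(c_a,\Lambda_{ia})$ contains $J_{ia}$.
\item Let $\K$ be an ideal of $\A$ containing $J_{ia}$ for all $a\neq i$. If $\pi_i(\K)\supseteq\pi_i(J_i)$, then $\K\supseteq J_i$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The element $z=\chi_j(c_a,\Lambda_{ia})$ commutes with the tensor factors other than $i$ and $a$. So Theorem \ref{thm:two} gives $J_{ia}\subseteq(z\,\mathcal U+\mathcal Uz)^\g$. The map $(u,v)\mapsto zu+vz$ is $\g$-equivariant. By exactness, $(z\,\mathcal U+\mathcal Uz)^\g=z\A+\A z$.

(ii) The kernel of $\bigotimes_{a\neq i}U_{c_a}\to\End W_i$ is the sum of the ideals generated by the $I_{c_a}$. By exactness,
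\[
J_i\cap\ker\pi_i=\sum_{a\neq i}J_{ia}\subseteq\K .
\]
The ideal $\pi_i(J_i)$ equals its own square. This is trivial if $W_i=0$, and follows from Lemma \ref{lem:idem} otherwise. Hence $\pi_i(\K J_i)=\pi_i(J_i)$, and so $J_i=\K J_i+(J_i\cap\ker\pi_i)\subseteq\K$.
\end{proof}

\begin{thm}\label{thm:site}
Let $i\in[n]$ and let $j$ be a spin. The kernel of
\[
Z_n\longrightarrow U^{\otimes(i-1)}\otimes\End(V_j)\otimes U^{\otimes(n-i)}
\]
is the ideal generated by
\begin{equation}\label{eq:site}
\Lambda_i-\theta_j,\qquad\chi_j(\Lambda_a,\Lambda_{ia})\quad(a\neq i),\qquad\chi_j(\Lambda_{\hat\imath},\Lambda_{[n]}).
\end{equation}
\end{thm}
\begin{proof}
We may take $i=1$. Let $\mathcal L$ be the kernel, and let $\K$ be the ideal generated by \eqref{eq:site}. By Lemma \ref{lem:CH}, $\K\subseteq\mathcal L$. Suppose that $\K\neq\mathcal L$. By Lemma \ref{lem:Quillen}, the left module $\mathcal L/\K$ has an irreducible quotient, on which $\Lambda_2,\ldots,\Lambda_n$ act as scalars $c_2,\ldots,c_n$. Let $\mathfrak m$ be the span of the central elements $\Lambda_a-c_a$ with $a\geq2$. Then
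\begin{equation}\label{eq:neq}
\mathcal L\neq\K+\mathfrak m\mathcal L .
\end{equation}

Put $c_1=\theta_j$ and form $\A$. The image of $\mathcal L$ in $\A$ is $J_1$. Let $\overline\K$ be the image of $\K$. It contains every $J_{1a}$ by Lemma \ref{lem:crit}(i). Moreover $\pi_1(\overline\K)\supseteq\pi_1(J_1)$: this is trivial if $W_1=0$, and follows from Lemma \ref{lem:gens} otherwise. By Lemma \ref{lem:crit}(ii), $\overline\K=J_1$. Since $\Lambda_1-\theta_j\in\K$, we get
\[
\mathcal L=\K+(\mathcal L\cap\mathfrak mZ_n).
\]
Let $I$ be the annihilator of $V_j$ in $U$, and put $U'=U^{\otimes(n-1)}$. Then $\mathcal L=(I\otimes U')^\g$, and by exactness
\[
\mathcal L\cap\mathfrak mZ_n\subseteq(I\otimes\mathfrak mU')^\g=\mathfrak m\mathcal L .
\]
This contradicts \eqref{eq:neq}.
\end{proof}

\begin{cor}\label{cor:sites}
Let $S\subseteq[n]$, and choose a spin $j_i$ for each $i\in S$. The algebra
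\[
\Bigl(\bigotimes_{i\in S}\End(V_{j_i})\otimes\bigotimes_{i\notin S}U\Bigr)^\g
\]
is the quotient of $Z_n$ by the elements \eqref{eq:site}, taken with $j=j_i$ for each $i\in S$.
\end{cor}
\begin{proof}
The kernel of the corresponding surjection from $U^{\otimes n}$ is the sum of the kernels attached to the factors in $S$. Apply exactness and Theorem \ref{thm:site}.
\end{proof}

\section{A presentation of $\End_{\mathfrak{sl}_2}(V_{j_1}\otimes\cdots\otimes V_{j_n})$}\label{s:pres}

Recall the map $\Phi$ from \eqref{eq:Phi}. Corollary \ref{cor:sites} with $S=[n]$ already gives generators for its kernel. In this section we give two further generating sets. For $i\in[n]$ put
\[
\M_i=\Bigl\{\theta_\ell-\theta_k\ \Big|\ V_k\text{ occurs in }\bigotimes_{a\neq i}V_{j_a},\ \ \ell\in\J(j_i,k)\Bigr\}.
\]

\begin{thm}\label{thm:minpoly}
For every $n\geq2$ and all spins $j_1,\ldots,j_n$, the kernel of $\Phi$ is generated by
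\begin{align}
&\Lambda_i-\theta_{j_i}&&(i\in[n]),\label{eq:one}\\
&\prod_{k\in\J(j_i,j_a)}(\Lambda_{ia}-\theta_k)&&(1\leq i<a\leq n),\label{eq:pair}\\
&\prod_{\mu\in\M_i}(\Lambda_{[n]}-\Lambda_{\hat\imath}-\mu)&&(i\in[n]).\label{eq:rest}
\end{align}
Consequently $\End_\g(V_{j_1}\otimes\cdots\otimes V_{j_n})$ is presented by the generators and relations of Theorem \ref{thm:CGPV} and the vanishing of \eqref{eq:one}--\eqref{eq:rest}.
\end{thm}
\begin{proof}
These elements lie in the kernel by the Clebsch--Gordan rule. The quotient of $Z_n$ by \eqref{eq:one} is the algebra $\A$ with $c_i=\theta_{j_i}$. By exactness, the kernel of the induced map on $\A$ is $J_1+\cdots+J_n$. Let $\K$ be the ideal of $\A$ generated by \eqref{eq:pair} and \eqref{eq:rest}.

Given two indices, name them $i,a$ so that $j_i\leq j_a$. By Lemma \ref{lem:gb}, the element \eqref{eq:pair} is $\chi_{j_i}(c_a,\Lambda_{ia})$. Hence $J_{ia}\subseteq\K$ for every pair, by Lemma \ref{lem:crit}(i). For every $i$ we have $\pi_i(\K)\supseteq\pi_i(J_i)$ by Lemma \ref{lem:gens}. So $J_i\subseteq\K$ by Lemma \ref{lem:crit}(ii).
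\end{proof}

We now determine how much is missing from \eqref{eq:one} and \eqref{eq:pair} alone. Call an index $i$ \emph{critical} if
\[
\max_a j_a=j_i<\sum_{a\neq i}j_a .
\]

\begin{thm}\label{thm:sharp}
The kernel of $\Phi$ is generated by \eqref{eq:one}, \eqref{eq:pair} and the elements $\chi_{j_i}(\Lambda_{\hat\imath},\Lambda_{[n]})$ with $i$ critical. None of these last elements can be omitted.
\end{thm}
\begin{proof}
Let $\K$ be the ideal of $\A$ generated by the listed elements. As above, it contains every $J_{ia}$, and it suffices to check that $\pi_i(\K)\supseteq\pi_i(J_i)$ for each $i$. If $i$ is critical, use Lemma \ref{lem:gens}. If $j_i<j_a$ for some $a$, use Lemma \ref{lem:larger}. If $j_i\geq\sum_{a\neq i}j_a$, then $\pi_i(J_i)=0$ by Lemma \ref{lem:idem}.

Now let $i$ be critical. The map $\pi_i$ sends each factor $a\neq i$ to $\End(V_{j_a})$. By Lemma \ref{lem:CH} it kills $\chi_{j_a}(\Lambda_{[n]\setminus\{a\}},\Lambda_{[n]})$ for $a\neq i$. It also kills every element \eqref{eq:pair}, since $j_a\leq j_i$ for all $a$. But $\pi_i(J_i)\neq0$ by Lemma \ref{lem:idem}. So the generator indexed by $i$ is needed.
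\end{proof}

\section{The conjecture of Cramp\'e, Poulain d'Andecy and Vinet}\label{s:CPV}

In this last section $n=3$. We first state the conjecture in our notation. Let $\mathcal R$ be the algebra generated by $A,B$ and central elements $\kappa_1,\kappa_2,\kappa_3,\kappa_4$, subject to
\begin{equation}\label{eq:R}
\begin{aligned}
[A,D]+AC-BA&=(\kappa_1-\kappa_2)(\kappa_4-\kappa_3),\\
[B,D]+BA-CB&=(\kappa_1-\kappa_4)(\kappa_3-\kappa_2),
\end{aligned}
\end{equation}
where $D=\frac12[A,B]$ and $C=\kappa_1+\kappa_2+\kappa_3+\kappa_4-A-B$. There is a homomorphism $\mathcal R\to Z_3$ given by
\[
(A,B,C,\kappa_1,\kappa_2,\kappa_3,\kappa_4)\mapsto(\Lambda_{12},\Lambda_{23},\Lambda_{13},\Lambda_1,\Lambda_2,\Lambda_3,\Lambda_{123}).
\]
Under this change of generators, the commutation relations of Theorem \ref{thm:CGPV} for $n=3$ become the defining relations of $\mathcal R$. So $Z_3$ is the quotient of $\mathcal R$ by the Casimir relation.

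Given positive spins $j_1,j_2,j_3$, let $\overline{\mathcal R}(j_1,j_2,j_3)$ be the quotient of $\mathcal R$ in which each of
\begin{equation}\label{eq:list}
\kappa_1,\ \kappa_2,\ \kappa_3,\ \kappa_4,\quad A,\ B,\ C,\quad\kappa_4-A,\ \kappa_4-B,\ \kappa_4-C
\end{equation}
satisfies its minimal polynomial on $V_{j_1}\otimes V_{j_2}\otimes V_{j_3}$. The conjecture \cite[Conjecture 2.1]{CPV} asserts that the surjection
\begin{equation}\label{eq:conj}
\overline{\mathcal R}(j_1,j_2,j_3)\longrightarrow\End_\g(V_{j_1}\otimes V_{j_2}\otimes V_{j_3})
\end{equation}
is an isomorphism. Put $Q(x,y)=x^2+xy+y^2$.

\begin{lem}\label{lem:arith}
Let $j$ be a spin and put $y=2j+1$. Suppose that $Q(x,y)=Q(x',y')$ for some integers $0\leq x<x'<y'<y$. Then \eqref{eq:conj} is not injective for $(j,j,j)$.
\end{lem}
\begin{proof}
Consider the $\mathcal R$-module $Y(x,y)=\Hom_\g(V_{j+x},V_j^{\otimes3})$. By the Clebsch--Gordan rule it has dimension $y-x$, and each of $A,B,C$ is diagonalizable on it with eigenvalues $\theta_x,\theta_{x+1},\ldots,\theta_{y-1}$. Both right sides of \eqref{eq:R} vanish on it, and $A+B+C$ acts as
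\[
3\theta_j+\theta_{j+x}=Q(x,y)-1 .
\]
Form $Y(x',y')$ in the same way from the spin $(y'-1)/2$. Keep the actions of $A,B,C$ on this space, but let $\kappa_1,\kappa_2,\kappa_3$ act as $\theta_j$ and $\kappa_4$ as $\theta_{j+x}$. The sum of the $\kappa_i$ is unchanged, and the right sides of \eqref{eq:R} remain zero. So we obtain an $\mathcal R$-module.

Each element of \eqref{eq:list} is diagonalizable on this module, and its eigenvalues occur among its eigenvalues on $Y(x,y)$. So it is an $\overline{\mathcal R}(j,j,j)$-module of dimension $y'-x'$. On the other hand, a module for $\End_\g(V_j^{\otimes3})$ on which $\kappa_4$ acts as $\theta_{j+x}$ is a direct sum of copies of $Y(x,y)$. Since $0<y'-x'<y-x$, our module does not factor through \eqref{eq:conj}.
\end{proof}

\begin{thm}\label{thm:CPV}
The following hold.
\begin{enumerate}
\item The map \eqref{eq:conj} is not injective for $(j,j,j)$ if $j\in\{3,4,5\}$ or if $j$ is any spin with $j\geq6$.
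\item For all positive spins $j_1,j_2,j_3$, the kernel of \eqref{eq:conj} is generated by the Casimir relation.
\end{enumerate}
\end{thm}
\begin{proof}
(i) We apply Lemma \ref{lem:arith} for $y\in\{7,9,11\}$ and for $y\geq13$. Choose $x\in\{0,\ldots,6\}$ with $x\equiv2y\pmod 7$. Then
\[
x'=\frac{3y-5x}7,\qquad y'=\frac{5y+8x}7
\]
are integers, and expanding gives $Q(x',y')=Q(x,y)$. If $y>4x$, then $x<x'<y'<y$. This covers all the required values except $y=9,13,16,17,20,24$. For these we use
\begin{align*}
Q(1,9)&=Q(5,6),& Q(0,13)&=Q(7,8),& Q(1,16)&=Q(8,11),\\
Q(5,17)&=Q(10,13),& Q(3,20)&=Q(12,13),& Q(5,24)&=Q(15,16).
\end{align*}

(ii) Imposing the Casimir relation on $\overline{\mathcal R}(j_1,j_2,j_3)$ gives a quotient of $Z_3$ in which \eqref{eq:one}--\eqref{eq:rest} vanish. By Theorem \ref{thm:minpoly}, the map induced by \eqref{eq:conj} on this quotient is injective.
\end{proof}

\begin{note}
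For $j=4$ the counterexample has dimension one and can be checked by hand. It is given by $\kappa_1=\kappa_2=\kappa_3=20$ and $A=B=C=\kappa_4=30$. The multiplicity of $V_5$ in $V_4^{\otimes3}$ is $8$.
\end{note}

We close with a consequence of Theorem \ref{thm:minpoly} for every $n$. It recognizes the multiplicity spaces of a tensor product among all modules for the special Racah algebra by spectral data alone.

\begin{cor}
Let $Y$ be a $Z_n$-module, not necessarily of finite dimension. Suppose that each of $\Lambda_i$, $\Lambda_{ia}$ and $\Lambda_{[n]}-\Lambda_{\hat\imath}$ is diagonalizable on $Y$, with eigenvalues among those it has on $V=V_{j_1}\otimes\cdots\otimes V_{j_n}$. Then $Y$ is a direct sum of modules of the form $\Hom_\g(V_\ell,V)$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:minpoly} the action factors through the semisimple algebra $\End_\g(V)$, whose irreducible modules are the nonzero spaces $\Hom_\g(V_\ell,V)$.
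\end{proof}

\end{document}
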